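\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\delta}
\newcommand{\ph}{\varphi}
\newcommand{\rd}{\partial}
\newcommand{\hn}{\hat{\nu}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Short Proof of the Comparison between \\
Area Index and Energy Index of a Minimal Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Statement of the results and discussion of the method}

A conformally parameterised minimal surface is critical both for the
area $A$ and for the energy $E$, and so it has two Morse indices,
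$i_A$ and $i_E$.\footnote{Each index is the supremum of the dimensions
of the spaces of smooth, compactly supported variation fields on which
the hessian is negative definite. For $i_A$ the fields are taken to be
normal. For $i_E$ the conformal structure of the domain is held fixed.}
Ejiri and Micallef \cite{EM} bounded the difference between them in
terms of the genus and the branching. We give a simpler proof of their
theorem.

\begin{thm}[Ejiri--Micallef]\label{closed}
Suppose that $\Sigma$ is a closed Riemann surface of genus $g$, that $M$
is a Riemannian manifold, and that $F \colon \Sigma \to M$ is a
conformal minimal immersion with $b \geqslant 0$ branch points, counted
according to their orders. Then
\[
i_E \leqslant i_A \leqslant i_E + r, \qquad
r = \begin{cases}
6g-6-2b & \text{if } b \leqslant 2g-3, \\
4g-2+2\lfloor -b/2 \rfloor & \text{if } 2g-2 \leqslant b \leqslant 4g-4, \\
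0 & \text{if } b \geqslant 4g-3.
\end{cases}
\]
\end{thm}

The proof in \cite{EM} has two analytic stages. The first is a formula
for the difference of the hessians. It is obtained by splitting the
hessian of $E$ into components and cancelling terms by repeated
integration by parts and the Bianchi identity. The second is the
solution, by the Fredholm alternative, of a Cauchy--Riemann equation in
the ramified tangent bundle. Lima \cite{Li} carried this scheme over to
free boundary surfaces. Seemungal and Sharp \cite{SS} and Seemungal
\cite{S} extended it to surfaces of constant mean curvature, with new
derivations of the formula which again pass through curvature
identities. Karpukhin and Schulz \cite{KS} have recently given a purely
Riemannian account. They treat the energy as a function of both the map
and the metric, and restrict its hessian to a slice transverse to the
symmetries; see also Moore \cite{Mo} for this two-variable energy.

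We replace the first stage by a Taylor expansion, subtracting the area
from the energy \emph{before} differentiating. We avoid the second by
observing that negative definiteness is an open condition, so that
approximate solutions of the Cauchy--Riemann equation are enough. These
are supplied by taking an orthogonal complement in a Hilbert space. The
proof therefore uses no curvature identity, no variation of the domain
metric, and no Fredholm theory or other closed range theorem. Nor does
this argument need compactness, and so the branch points can simply be
deleted.

\begin{rems}\mbox{}
\begin{enumerate}[(1)]
\item Formula \eqref{comp} below, the idea of correcting a normal field
by a tangential one, and the final count by the theorems of
Riemann--Roch and Clifford all come from \cite{EM}. That paper motivates
the formula by the inequality $E \geqslant A$ and mentions, without
pursuing it, that a proof might be sought along those lines.
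\item The tools are classical: the algebraic identity \eqref{alg},
Weyl's method of orthogonal projection \cite{W}, and the logarithmic
cut-off. For an earlier use of the last at branch points, see \S4 of
\cite{BM} and the reference given there. Lemma \ref{dense} is an $L^2$
form of a familiar fact of Teichm\"uller theory.
\item Semidefiniteness is not an open condition. We do not reprove the
separate statements about nullity in \cite{EM}.
\end{enumerate}
\end{rems}

The ends of a complete surface can be treated just like deleted branch
points. This gives the second index theorem of \cite{EM} as a
by-product, without extending the hessians across the ends.

\begin{thm}[Ejiri--Micallef]\label{complete}
Suppose that $F \colon \Sigma \to \R^d$ is a complete, oriented minimal
surface of genus $g$ with $N$ ends and total branching order $b<\infty$,
and that its Gauss curvature $K$ satisfies
$0 < \tau := \frac{1}{2\pi}\int_\Sigma (-K)\,dA < \infty$. Then
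\[
i_A \leqslant 2\tau + 2g - 2 \leqslant 3\tau - N + b .
\]
If $d=3$, both bounds may be lowered by $1$.
\end{thm}

In \S\ref{hopf} we compare the indices of an arbitrary unbranched
minimal surface. Theorem \ref{closed} is deduced in \S\ref{main}, and
Theorem \ref{complete} in \S\ref{ends}.

\section{The Hopf differential and comparison of the indices
in the absence of branch points}\label{hopf}

In this section $\Omega$ is a Riemann surface, not necessarily compact,
and $F \colon \Omega \to M$ is an unbranched conformal minimal
immersion. Variation fields are smooth and compactly supported, and $E$
and $A$ are computed over a compact region containing the supports. We
write $v^\perp$ for the normal part of $v$ and extend the metric of $M$
complex bilinearly.

In a local complex co-ordinate $z = x+iy$, put
$\lambda = |F_x|^2 = |F_y|^2 > 0$. Let $\calQ$ be the real Hilbert space
of measurable quadratic differentials $q\,dz^2$ of finite norm for the
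inner product
\[
(q_1,q_2) := \re \int_\Omega \frac{q_1 \bar{q}_2}{\lambda}\,dxdy ,
\]
which does not depend on the co-ordinate. Let $\calH \subset \calQ$ be
the subspace of holomorphic differentials. To a variation field $v$ we
associate
\[
\Phi(v) := 4\,\ip{\nabla_{\rd_z} v}{F_z}\,dz^2 \in \calQ .
\]

\begin{lem}\label{identity}
Every variation field $v$ satisfies
\begin{equation}\label{comp}
(\de^2E)(v) = (\de^2A)(v^\perp) + \|\Phi(v)\|^2 .
\end{equation}
\end{lem}

\begin{proof}
The energy integrand, area integrand and Hopf differential of a map $G$
are given by
\begin{gather*}
e = \tfrac12\big(|G_x|^2+|G_y|^2\big), \qquad
a = \big(|G_x|^2|G_y|^2 - \ip{G_x}{G_y}^2\big)^{1/2}, \\
\ph = 2\ip{G_z}{G_z}
= \tfrac12\big(|G_x|^2-|G_y|^2\big) - i\ip{G_x}{G_y}.
\end{gather*}
Hence
\begin{equation}\label{alg}
e^2 - a^2 = |\ph|^2 .
\end{equation}
For $G = F^t := \exp_F(tv)$ we have $\ph = t\,\Phi(v) + O(t^2)$ and
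$e + a = 2\lambda + O(t)$, uniformly on the support of $v$. Therefore
\[
E(F^t) - A(F^t) = \int \frac{|\ph|^2}{e+a}\,dxdy
= \frac{t^2}{2}\,\|\Phi(v)\|^2 + O(t^3),
\]
that is, $(\de^2E)(v) = (\de^2A)(v) + \|\Phi(v)\|^2$.

It remains to recall why $(\de^2A)(v) = (\de^2A)(v^\perp)$. If $\psi_u$
is the flow of a compactly supported vector field $X$ on $\Omega$, then
$A(F^t \circ \psi_u)$ is independent of $u$. As $F$ is critical for $A$,
the mixed derivative at $t=u=0$ is the value of the hessian on the pair
$(v, F_*X)$. So tangential fields lie in the kernel of $\de^2A$.
\end{proof}

We next ask when the last term in \eqref{comp} can be made small by
adding a tangential field.

\begin{lem}\label{dense}
The closure of $T := \{\Phi(\sigma) \mid \sigma \text{ tangential}\}$ in
$\calQ$ contains $\calH^\perp$.
\end{lem}

\begin{proof}
Let $q \in T^\perp$. For a smooth complex function $f$ with compact
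support in a chart, take $\sigma = \bar{f}F_z + fF_{\bar z}$. From
$\ip{F_z}{F_z} \equiv 0$, $\nabla_{\rd_z}F_{\bar z} = 0$ and
$\ip{F_{\bar z}}{F_z} = \lambda/2$ we get
$\Phi(\sigma) = 2\lambda f_z\,dz^2$. Thus
$\re \int f_z\,\bar{q}\,dxdy = 0$. Replacing $f$ by $if$ shows that the
imaginary part vanishes too. So $q_{\bar z} = 0$ in the sense of
distributions, and $q$ is holomorphic by Weyl's lemma. Hence
$T^\perp \subset \calH$, and
$\calH^\perp \subset T^{\perp\perp} = \overline{T}$.
\end{proof}

\begin{thm}\label{open}
$i_E \leqslant i_A \leqslant i_E + \dim_\R \calH$.
\end{thm}

\begin{proof}
If $\de^2E$ is negative definite on a space $V$, then \eqref{comp} gives
$(\de^2A)(v^\perp) < 0$ for all nonzero $v \in V$. In particular
$v \mapsto v^\perp$ is injective on $V$, and $i_E \leqslant i_A$.

Now let $S$ be a finite dimensional space of normal fields on which
$\de^2A$ is negative definite. Choose a basis $s_1, \dotsc, s_n$ of
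\begin{equation}\label{conditions}
\{ s \in S \mid \Phi(s) \perp \calH \},
\end{equation}
so that $\dim S \leqslant n + \dim_\R \calH$. By Lemma \ref{dense} there
are fields $v_j$ with $v_j^\perp = s_j$ and with $\|\Phi(v_j)\|$ as
small as we please. Polarising \eqref{comp} gives
\[
(\de^2E)(v_j,v_l) = (\de^2A)(s_j,s_l) + \big(\Phi(v_j),\Phi(v_l)\big).
\]
This $n \times n$ matrix is negative definite once the $\|\Phi(v_j)\|$
are small enough. The $v_j$ are then independent and $n \leqslant i_E$.
\end{proof}

\section{Proof of Theorem \ref{closed}}\label{main}

We first recall the meaning of the terms in the statement. In a
co-ordinate centred at a branch point of order $m$ we have $F_z = z^mW$,
with $W$ smooth and $W(0) \neq 0$. Thus
\begin{equation}\label{order}
\lambda = |z|^{2m} \times (\text{a smooth positive function}).
\end{equation}
The real and imaginary parts of $W$ extend the tangent plane smoothly
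across the branch point, and so the normal bundle extends as well. As in
\cite{EM}, the hessians are given on smooth sections over all of
$\Sigma$ by the usual second variation formulae
\begin{align*}
(\de^2E)(v) &= 4\int_\Sigma \big( |\nabla_{\rd_z}v|^2
- \ip{R(v,F_z)F_{\bar z}}{v} \big)\,dxdy, \\
(\de^2A)(s) &= 4\int_\Sigma \big( |(\nabla_{\rd_z}s)^\perp|^2
- |(\nabla_{\rd_z}s)^\top|^2 - \ip{R(s,F_z)F_{\bar z}}{s} \big)\,dxdy .
\end{align*}
Here $s$ is normal, $\top$ denotes the tangential part and $R$ is the
curvature of $M$. All we need from these formulae is that both forms are
continuous in the $W^{1,2}$ norm of a smooth metric on $\Sigma$.

\begin{lem}\label{cutoff}
Deleting finitely many points from $\Sigma$ changes neither $i_E$ nor
$i_A$.
\end{lem}

\begin{proof}
Deleting points clearly cannot increase an index. For the converse, fix
a smooth $\chi \colon \R \to [0,1]$ equal to $1$ on $(-\infty,1]$ and to
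$0$ on $[2,\infty)$. Put $\chi_k = \chi(-k^{-1}\log|z|)$ on disjoint
co-ordinate discs $|z|<1$ centred at the points, and $\chi_k = 1$
elsewhere. Then $\chi_k$ vanishes near the points, $\chi_k \to 1$ almost
everywhere, and $\int |d\chi_k|^2 = O(1/k)$. So $\chi_k v \to v$ in
$W^{1,2}$ for every variation field $v$. If the matrix of either hessian
on $v_1, \dotsc, v_n$ is negative definite, then for large $k$ so is its
matrix on $\chi_kv_1, \dotsc, \chi_kv_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Let $\Omega$ be $\Sigma$ with its branch points deleted. By Lemma
\ref{cutoff} and Theorem \ref{open}, it suffices to show that
$\dim_\R \calH \leqslant r$.

Let $q\,dz^2 \in \calH$. By \eqref{order}, near a branch point of order
$m$ the function $z^{-m}q$ is holomorphic and square integrable on a
punctured disc. Its singularity is therefore removable, so $q$ vanishes
there to order at least $m$. Writing $\kappa$ for the canonical bundle
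and $B$ for the branch divisor, we conclude that
\[
\calH \subset H^0(L), \qquad L := \kappa^2(-B), \qquad
\ell := \deg L = 4g-4-b .
\]

Put $h = \dim_\C H^0(L)$ and $h' = \dim_\C H^0(\kappa \otimes L^{-1})$.
The Riemann--Roch theorem states that $h - h' = \ell+1-g$, and
Clifford's theorem that $h \leqslant \ell/2+1$ whenever $h, h' > 0$; see
Chapter 2 of \cite{GH}.
\begin{enumerate}[(1)]
\item If $b \leqslant 2g-3$, then $\ell > 2g-2$. So $h'=0$ and
$h = 3g-3-b$.
\item If $2g-2 \leqslant b \leqslant 4g-4$, then
$0 \leqslant \ell \leqslant 2g-2$. In this range $h \leqslant \ell/2+1$
holds also when $h=0$ and, by Riemann--Roch, when $h'=0$. So
$h \leqslant 2g-1+\lfloor -b/2 \rfloor$.
\item If $b \geqslant 4g-3$, then $\ell<0$ and $h=0$.
\end{enumerate}
In each case $\dim_\R \calH \leqslant 2h \leqslant r$.
\end{proof}

\section{Index estimates for complete surfaces}\label{ends}

\begin{proof}[Proof of Theorem \ref{complete}]
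We use the classical description of surfaces of finite total curvature
(see \cite{CO} and \cite{L}): $\Sigma$ is conformally a closed Riemann
surface $\bar\Sigma$ with $N$ punctures, and the $\C^d$-valued form
$F_z\,dz$ is meromorphic on $\bar\Sigma$ with a pole at each puncture.
Let $D$ be its divisor. Then $\deg D \leqslant b-N$, and \eqref{order}
holds at each point of $D$, with $m$ the multiplicity of that point,
which is negative at the ends. The Gauss--Bonnet formula gives
$\tau = 2g-2-\deg D$, and the second inequality of the theorem follows.

Let $\Omega$ be $\Sigma$ with its branch points deleted. The removable
singularity argument of \S\ref{main} is valid for either sign of $m$, so
$\calH \subset H^0(\kappa^2(-D))$. This bundle has degree
$2g-2+\tau > 2g-2$, and Riemann--Roch gives
$\dim_\R \calH \leqslant 2\tau+2g-2$. Since $\R^d$ is flat, $i_E=0$. The
proof of Lemma \ref{cutoff} applies unchanged to compactly supported
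fields on $\Sigma$, and so Theorem \ref{open} yields the first
inequality.

When $d=3$ we save one dimension by the device used in \cite{EM}. Let
$\hn$ be a unit normal field. The classical Hopf differential of the
second fundamental form, $q_0 = \ip{F_{zz}}{\hn}\,dz^2$, is holomorphic
and satisfies $4|q_0|^2 = -K\lambda^2$. As $0<\tau<\infty$, it is a
nonzero element of $\calH$. Every normal field is $f\hn$ with $f$ real,
and $\Phi(f\hn) = -4fq_0$ is orthogonal to $iq_0$. Hence
\eqref{conditions} imposes at most $\dim_\R \calH - 1$ conditions on
$S$, and both bounds drop by $1$.
\end{proof}

\end{document}
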